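# Kakeya sets and the limits of slow-fading interference networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the diversity–multiplexing tradeoff (DMT) of the interference channel with a relay. The formula is always achievable. Under strong interference we prove it optimal at all rates, unless the source–relay links are unusually strong. Its optimality in the remaining strong-interference cases, for codes of fixed length, is *equivalent to the Kakeya set conjecture in all dimensions*. We also show that, with coherence time $T$, the collapse of the degrees of freedom of the multi-antenna broadcast channel under channel uncertainty is equivalent to a Kakeya estimate in dimension $T+1$. With the Wang–Zahl theorem this proves the collapse for real channels with $T=2$. It was previously known for $T=1$.

## 1. Results

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, let $\nu=\dim_{\mathbb R}\mathbb F$, and let $D=\{t\in\mathbb F:|t|\le1\}$. We write $\wedge,\vee$ for minimum and maximum, $|E|$ for Lebesgue measure, and $E^\delta$ for the $\delta$-neighbourhood of $E$.

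### 1.1 Kakeya exponents

A *line* of slope $b$ is a map $t\mapsto a+tb$ with $a,b\in\mathbb F^n$. A set $E\subset D\times\mathbb F^n$ *contains a $\lambda$-fraction* of it if $|\{t\in D:(t,a+tb)\in E\}|\ge\lambda|D|$. Call $E$ a *$\lambda$-Kakeya set* if it contains a $\lambda$-fraction of a line of every slope in $D^n$. Put

$$V_n(\delta,\lambda)=\inf_{E\ \lambda\text{-Kakeya}}|E^\delta|,\qquad \kappa_n(\lambda)=\limsup_{\delta\to0}\frac{\log V_n(\delta,\lambda)}{\nu\log\delta},\qquad \kappa_n=\sup_{0<\lambda\le1}\kappa_n(\lambda).$$

The statement $\kappa_n(1)=0$ is the Kakeya set conjecture in $\mathbb F^{n+1}$, in its Minkowski form. The statement $\kappa_n=0$ is its version for shadings of constant density. Over $\mathbb R$, both follow from the Kakeya maximal estimate $\|f_\delta^*\|_{L^{n+1}(S^n)}\lesssim_\varepsilon\delta^{-\varepsilon}\|f\|_{L^{n+1}(\mathbb R^{n+1})}$ applied to $f=\mathbf 1_{E^\delta}$.

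### 1.2 The interference channel with a relay

Sources 1 and 2 send independent uniform messages $W_1,W_2$ to receivers 1 and 2. Node 3 is a strictly causal full-duplex relay:

$$Y_i=G_{1i}X_1+G_{2i}X_2+G_{3i}X_3+Z_i\quad(i=1,2),\qquad Y_3=G_{13}X_1+G_{23}X_2+Z_3 .$$

The gains are constant over a codeword and equal $G_{ij}=\rho^{e_{ij}/\nu}h_{ij}$. The $h_{ij}$ and the noise samples are independent standard Gaussians over $\mathbb F$. The exponents are

$$e_{11}=e_{22}=1,\qquad e_{12}=e_{21}=\alpha,\qquad e_{31}=e_{32}=\beta,\qquad e_{13}=e_{23}=\gamma ,$$

with $\alpha,\beta,\gamma\ge0$. The sources know no gains, the relay knows $(G_{13},G_{23})$, and the receivers know all gains. Codes of length $n$ satisfy $\mathbb E|X_i|^2\le n$ for every value of the gains. For $\mathbb F=\mathbb C$ this is the channel of Zahavi et al. [1], with receive-side channel knowledge at the relay.

A family of codes has multiplexing gains $r_1,r_2>0$ if $W_i$ takes at least $\rho^{nr_i}$ values. Its diversity is $\limsup_{\rho\to\infty}(-\log P_e/\log\rho)$. There are two standard versions of the optimal diversity.

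- $d_{\rm fix}$ is the supremum over families whose length does not depend on $\rho$, as in Zheng–Tse [3].
- $d_\infty\ge d_{\rm fix}$ allows arbitrary lengths. It corresponds to the outage formulation of [1].

Put $s=r_1+r_2$ and

$$\begin{aligned}
d_1(r)&=(1-r)^++((\beta\wedge\gamma)-r)^+,\\
d_2(s)&=(1-s)^++(\alpha-s)^++(\beta-s)^+,\\
d_3(s)&=((\alpha\wedge1)-s)^++(\gamma-s)^++((\alpha\vee1)+\gamma-s)^+,\\
d^*&=\min\{d_1(r_1),\,d_1(r_2),\,d_2(s),\,d_3(s)\}.
\end{aligned}$$

**Previous results.** Following Marić and Goldsmith [2], the paper [1] proves the cut-set bound $\min_i d_1(r_i)$. It attains this bound by compress-and-forward when $\beta\ge\gamma+(\alpha\vee1)$, and by decode-and-forward when $s\le\gamma$, in both cases under further conditions on the rates.

**Theorem 1.**

(a) For all parameters, $d_{\rm fix}\ge d^*$. The relay needs no channel knowledge, and each receiver needs only its own incoming gains.

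(b) Suppose that $\alpha\ge1\wedge s$, and that
$$\alpha\le1,\qquad\text{or}\qquad s\le\tfrac{1+\alpha}2,\qquad\text{or}\qquad\gamma\le\alpha\wedge s .$$
Then $d_{\rm fix}=d_\infty=d^*$.

Thus the DMT is determined for all $\beta$ and all rates when $\alpha=1$, and when $\alpha\ge1$ and $\gamma\le(1+\alpha)/2$. This covers every strong-interference example plotted in [1]. Here are two cases with $r_1=r_2=r$.

- For $\alpha=\beta=\gamma=1$, the DMT is $\min\{2(1-r)^+,3(1-2r)^+\}$. The bound of [1] is therefore not tight.
- For $\alpha=2$ and $\beta=\gamma=1$, it is $2(1-r)^+$. For $r\ge1/2$ this is twice the best diversity achieved in [1].

The next theorem treats the rest of the strong-interference regime.

**Theorem 2.** The following are equivalent.

1. The Kakeya set conjecture holds over $\mathbb F$ in every dimension: $\kappa_n(1)=0$ for all $n$.
2. $d_{\rm fix}=d^*$ for all $\alpha\ge1$, all $\beta,\gamma$, and all rates.
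3. $d_{\rm fix}=d^*$ at all rates for some one triple with $1<\alpha<2$ and $0<\beta\le\alpha<\gamma$.

Moreover, the arithmetic Kakeya conjecture of Katz and Tao implies that $d_\infty=d^*$ whenever $\alpha\ge1$.

### 1.3 The broadcast channel with coherence time $T$

A transmitter with $M$ antennas and average power $P$ sends independent messages to $K$ single-antenna users. In each block of $T$ symbols,

$$Y_k=Xg_k+Z_k\in\mathbb F^T,\qquad X\in\mathbb F^{T\times M}.$$

The nonzero vectors $g_k\in\mathbb F^M$ are independent across users and i.i.d. across blocks, with $\mathbb E\log(1+|g_k|)<\infty$. The receivers know their values, and the transmitter knows only their laws. We assume that $g_2,\dots,g_K$ have densities. The vector $g_1$ may be deterministic, and so perfectly known to the transmitter. Let
$$\mathrm{DoF}=\limsup_{P\to\infty}\frac{C_{\rm sum}(P)}{\frac\nu2\log P}.$$

**Previous results.** Lapidoth, Shamai and Wigger [5] conjectured that channel uncertainty forces $\mathrm{DoF}=1$. Tandon et al. [6] conjectured the same when one user's channel is known. Davoodi and Jafar [7] proved both conjectures, assuming a joint density for the gains across time. In the present model that assumption means $T=1$.

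The assumption is not merely technical. Passing from $T=1$ to $T=2$ raises the DoF of some networks [8]. Also, if $g_1$ is known and $g_2$ is constant and lies in a generic finite set, then $3/2$ DoF are achievable [10]. For two users with $g_1$ known and $T\ge2$, the best previous upper bound I know is $3/2$ [9].

**Theorem 3.** Every such channel satisfies
$$\mathrm{DoF}\le1+(K-1)\kappa_T/T .$$
If $\kappa_T>0$, then $\mathrm{DoF}>1$ for $K=M=2$, $g_1=(1,0)$ and standard Gaussian $g_2$. Hence the DoF collapse to 1 for all these channels if and only if $\kappa_T=0$.

### 1.4 Consequences and scope

**Corollary 4.**

(a) For real channels with $T=2$, we have $\mathrm{DoF}=1$.

(b) Assume the Kakeya maximal estimate in every real dimension. Then, over both $\mathbb R$ and $\mathbb C$, we have $\mathrm{DoF}=1$ for every $T$, and $d_{\rm fix}=d^*$ for all $\alpha\ge1$, all $\beta,\gamma$ and all rates.

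According to [15], a recent OpenAI manuscript proves the local smoothing conjecture, which implies the hypothesis of (b). I have not verified that manuscript, so I state the hypothesis explicitly. Theorems 1–3 and part (a) do not use it.

Three cases are not settled here:

- $d_\infty$ outside Theorem 1(b), where our converse is conditional on arithmetic Kakeya;
- the weak regime $\alpha<1\wedge s$, where I know of no general closed formula even without a relay (see [4]);
- a relay that knows its outgoing gains.

## 2. Tools

### Quantized entropy

For a random $S\in\mathbb F^n$, let $\bar H(S)$ be the Shannon entropy of $\lfloor S\rfloor$, with floors taken in real coordinates. We use the following standard facts and their conditional versions.

Translating $S$ changes $\bar H(S)$ by $O(n)$. Multiplying it by a scalar $u\neq0$ changes $\bar H(S)$ by $O(n(1+|\log|u||))$. Also,
$$\bar H(S)\le\tfrac{\nu n}2\log(1+\mathbb E|S|^2/n)+O(n).$$
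Finally, for standard Gaussian $Z$ independent of $(W,S)$,
$$I(W;S+Z)=\bar H(S)-\bar H(S\mid W)+O(n).\tag{1}$$
To see (1), note that $I(S;S+Z\mid\lfloor S\rfloor)$ and $H(\lfloor S\rfloor\mid S+Z)$ are both $O(n)$. Hence $I(S;S+Z)=\bar H(S)+O(n)$. Subtract the same identity conditioned on $W$.

### Geometry

The next lemma uses the standard random translation trick.

**Lemma 5.**

(a) If $E$ contains $\lambda$-fractions of $N$ lines with $\delta$-separated slopes in $D^n$, then
$$V_n(\delta,\lambda)\lesssim_n\delta^{-\nu n}N^{-1}\log(1/\delta)\,|E^\delta| .$$

(b) Let $L\ge2$, let $\mathcal T\subset D$ be $1/L$-separated, and for $t\in\mathcal T$ let $E_t\subset\mathbb F^n$ be covered by $M$ unit balls. Consider $N$ lines $\ell$ with 1-separated slopes in $LD^n$. Suppose that for each of them the $1/L$-neighbourhood of $\{t\in\mathcal T:\ell(t)\in E_t\}$ covers a $\lambda$-fraction of $D$. Then
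$$V_n(1/L,\lambda)\lesssim_n(M/N)\log L .$$

*Proof.* (a) Translate the slope set by a uniform vector $v\in2D^n$. A given point of $D^n$ is within $\delta$ of the translate with probability $\gtrsim N\delta^{\nu n}$. By a union bound over a $\delta$-net, some $O(\delta^{-\nu n}N^{-1}\log(1/\delta))$ translates are together $2\delta$-dense in $D^n$.

Apply the corresponding shears $(t,y)\mapsto(t,y+tv)$ to $E$. They preserve volume and are uniformly bi-Lipschitz. The union of the images, thickened by $2\delta$, is $\lambda$-Kakeya. Conclude using $|E^{C\delta}|\lesssim_{n,C}|E^\delta|$.

(b) Divide the $y$-coordinate by $L$, and let $E$ be the union of the pieces of the lines over the stated neighbourhoods. It is covered by $O(L^\nu M)$ balls of radius $1/L$. Apply (a). ∎

**Lemma 6.** Suppose $\kappa_n(\lambda)>0$. Then there are $c\in(0,1)$, a sequence $\delta\to0$, and $\lambda$-Kakeya sets $E$ with uniformly bounded intercepts $a(b)$, such that the following holds. For all $t\in D$ outside an *exceptional set* of measure $O(\delta^{\nu c})$, the slice $E_t$ is covered by $O(\delta^{-\nu(n-c)})$ balls of radius $\delta$.

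*Proof.* Choose $E$ with $|E^\delta|\le\delta^{2\nu c}$. Reduce the intercepts modulo $\mathbb Z^{\nu n}$, and replace $E$ by the intersection of $E+\{0\}\times\mathbb Z^{\nu n}$ with a bounded box. This multiplies $|E^\delta|$ by at most a constant.

By Markov's inequality, $|(E^\delta)_t|\le\delta^{\nu c}$ outside a set of measure $O(\delta^{\nu c})$. The slice $(E^\delta)_t$ contains the $\delta$-neighbourhood of $E_t$, which gives the covering bound. ∎

## 3. Proof of Theorem 1(a)

We use a fixed-length version of quantize-map-and-forward [13]. Fix $\varepsilon>0$ and $n$, and put $\Lambda=\log\rho$.

**The code.** Draw all source symbols $X_i(w,\tau)$ independently and uniformly from $D$. The relay forms $q_\tau=\lfloor Y_{3,\tau}\rfloor$. At time $\tau$ it sends $\phi_\tau(q_1,\dots,q_{\tau-1})$, where all values of all the $\phi_\tau$ are independent and uniform in $D$.

Except with probability smaller than any power of $\rho$, all $h_{ij}$ and noise samples have modulus at most $\Lambda$. Take a 1-net of the resulting range of $(G_{13},G_{23})$. It has $\rho^{2\gamma+o(1)}$ points.

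A *candidate* at receiver 1 consists of messages $(w_1',w_2')$, a net point $(g_1',g_2')$, and points $z_\tau\in\mathbb Z^\nu$ with $|z_\tau|\le2\Lambda$. It defines a relay history
$$q'_\tau=\lfloor g_1'X_1(w_1',\tau)+g_2'X_2(w_2',\tau)\rfloor+z_\tau .$$
The candidate *passes* if, for every $\tau$,
$$\big|Y_{1,\tau}-G_{11}X_1(w_1',\tau)-G_{21}X_2(w_2',\tau)-G_{31}\phi_\tau(q'_1,\dots,q'_{\tau-1})\big|\le\Lambda .$$
The receiver outputs the $w_1'$ of a passing candidate. Each message pair has $\rho^{2\gamma+o(1)}$ candidates, and some candidate with the true messages passes.

**Wrong candidates.** Let $m(u_1,u_2,\dots)=\max(1,|u_1|^\nu,|u_2|^\nu,\dots)$ and $\Delta=G_{11}G_{23}-G_{21}G_{13}$. Fix the gains, the noise, and a candidate with $w_1'\ne w_1$. Reveal the code one time step at a time.

If the true and candidate histories agree so far, we bound the conditional probability that the next test passes and the histories still agree. If they already differ, we bound the conditional probability that the next test passes. Up to factors $\rho^{o(1)}$, the bounds are the reciprocals of these quantities:

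| | histories agree | histories differ |
|---|---|---|
| $w_2'=w_2$ | $m(G_{11},G_{13})$ | $m(G_{11},G_{31})$ |
| $w_2'\ne w_2$ | $m(G_{11},G_{21},G_{13},G_{23},\Delta)$ | $m(G_{11},G_{21},G_{31})$ |

For the first column, condition on the candidate's symbols. The true symbols of the wrongly guessed sources are still uniform. They must put both $G_{11}X_1+G_{21}X_2$ and $G_{13}X_1+G_{23}X_2$ in given discs of radius $O(\Lambda)$.

For the second column, the candidate's relay symbol and its wrong source symbols are uniform and independent of $Y_{1,\tau}$.

The histories separate at most once. So the candidate passes with probability at most $\rho^{o(1)}\mu^{-(n-1)}$, where $\mu$ is the smaller entry in its row.

Declare outage if an entry of the first row is below $\rho^{r_1+\varepsilon}$, or an entry of the second row is below $\rho^{s+\varepsilon}$. Outside outage, a wrong candidate passes with total probability at most $\rho^{2\gamma+s-(n-1)\varepsilon+o(1)}$. This is $O(\rho^{-d^*})$ when $n$ is large.

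**Outage probability.** Put $\sigma=s+\varepsilon$. The first row contributes $O(\rho^{-d_1(r_1+\varepsilon)})$. The entry $m(G_{11},G_{21},G_{31})$ contributes $O(\rho^{-d_2(\sigma)})$.

For the remaining entry, first let $\alpha\ge1$. The event $|G_{11}|^\nu,|G_{23}|^\nu\le\rho^\sigma$ has probability $O(\rho^{-(1-\sigma)^+-(\gamma-\sigma)^+})$. Given these two gains, $G_{21}G_{13}$ must lie in a given disc of volume $O(\rho^\sigma)$. A product of two independent standard Gaussians lies in a disc of volume $v\le1/2$ with probability at most $\mathbb E\min(1,Cv/|h|^\nu)=O(v\log(1/v))$. The total is therefore $\rho^{-d_3(\sigma)+o(1)}$ at most. For $\alpha<1$, exchange the roles of the two products in $\Delta$.

Receiver 2 is symmetric. Choose a code no worse than the average, and let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1(b)

We may assume that each receiver uses the MAP rule for its own message. Its decoder and its conditional error probability then depend only on the five gains $(G_{1i},G_{2i},G_{3i},G_{13},G_{23})$. This lets us couple the bad channel states of the two receivers, paying the larger of their two exponents instead of the sum.

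Say that a joint law $Q$ of the gains $G$ has *cost at most $e$* if both five-gain marginals have density $O(\rho^e)$ with respect to the true law. Suppose a family of codes has diversity greater than $e$. Then for some $\theta>0$, along a sequence $\rho\to\infty$, both error probabilities under $Q$ are at most $\rho^{-\theta}$. Fano's inequality gives, under $Q$,
$$n(s-o(1))\log\rho\le I(W_1;Y_1\mid G)+I(W_2;Y_2\mid W_1,G).\tag{2}$$

Let $D_x=\rho^{x/\nu}D$ and $R_x=2D_x\setminus D_x$. Making a gain of exponent $e\ge x$ uniform on $D_x$ or $R_x$ costs $e-x$. Below, $\sim$ denotes independent uniform choices, and gains not mentioned keep their true law.

**The bound $d_1$.** This is the cut-set bound of [1]. For $\sigma<r_1$, take $G_{11}\sim D_{1\wedge\sigma}$, and either $G_{13}\sim D_{\gamma\wedge\sigma}$ or $G_{31}\sim D_{\beta\wedge\sigma}$. The corresponding cut gives $I(W_1;Y_1\mid W_2,G)\le n\sigma\log\rho+O(n)$. Letting $\sigma\uparrow r_1$ gives $d_\infty\le d_1(r_1)$. User 2 is symmetric.

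For the other bounds, fix $0<\sigma<s$ and put
$$\omega=1\wedge\sigma,\qquad\hat\alpha=\alpha\wedge\sigma,\qquad\hat\beta=\beta\wedge\sigma,\qquad\hat\gamma=\gamma\wedge\sigma .$$
The assumption $\alpha\ge1\wedge s$ gives $\omega\le\hat\alpha$. In each case we find a law $Q$ under which the right side of (2) is at most $n\sigma\log\rho+O(n)$. Then $d_\infty$ is at most the cost of $Q$, and we let $\sigma\uparrow s$.

Write $\tilde Y_i=Y_i-G_{3i}X_3$, and recall that $X_3$ is a function of $(Y_3,G)$. If $|G_{22}|\le|G_{21}|$, then $\tilde Y_2$ is a degraded version of $\tilde Y_1$ given $W_1$. Hence
$$I(W_2;Y_2\mid W_1,G)\le I(W_2;\tilde Y_1,Y_3\mid W_1,G)=I(W_2;Y_1,Y_3\mid W_1,G).\tag{3}$$

**The bound $d_3$, assuming only $\alpha\ge1\wedge s$.** Take
$$G_{11},G_{22}\sim D_\omega,\qquad G_{21}\sim R_{\hat\alpha},\qquad G_{23}\sim D_{\hat\gamma},\qquad \xi\sim D_{\hat\gamma\wedge(\sigma-\hat\alpha)},$$
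and set $G_{13}=G_{11}G_{23}/G_{21}+\xi\in2D_{\hat\gamma}$. The cost at receiver 1 is
$$(1-\omega)+(\alpha-\hat\alpha)+(\gamma-\hat\gamma)+\gamma-\big(\hat\gamma\wedge(\sigma-\hat\alpha)\big)=d_3(\sigma),$$
and the cost at receiver 2 is no larger.

By (3), the right side of (2) is at most $I(W_1,W_2;\tilde Y_1,Y_3\mid G)$. This is the information across a $2\times2$ Gaussian channel. Its four entries, and its determinant $-G_{21}\xi$, all lie in $2D_\sigma$. So it is at most $n\sigma\log\rho+O(n)$.

**The bound $d_2$ when $\alpha\le1$ or $s\le(1+\alpha)/2$.** Take $G_{11}\sim D_\omega$, $G_{21}\sim D_{\hat\alpha}$ and $G_{31}\sim D_{\hat\beta}$. Set
$$(G_{22},G_{32})=\rho^{-(\hat\alpha-\omega)/\nu}(G_{21},G_{31}).$$
The two costs are $d_2(\sigma)$ and $(1-\omega)+(\beta-\hat\beta)+(\hat\alpha-\omega)$. The hypothesis gives $\hat\alpha-\omega\le\alpha-\hat\alpha$, so the second is no larger than the first.

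Given $W_1$, the output $Y_2$ is a degraded version of $Y_1$. So the right side of (2) is at most $I(W_1,W_2;Y_1\mid G)\le n\sigma\log\rho+O(n)$.

**The bound $d_2$ when $\gamma\le\alpha\wedge s$.** We use a genie argument in the spirit of [14]. Take
$$G_{11},G_{22}\sim D_\omega,\qquad G_{21}\sim R_{\hat\alpha},\qquad G_{31}\sim D_{\hat\beta},\qquad G_{23}\sim D_{\gamma\wedge\hat\alpha}.$$
The cost is $d_2(\sigma)+(\gamma-\hat\alpha)^+$, which tends to $d_2(s)$.

Given $W_1,G,Y_1$ and the past of $Y_3$, the symbol $X_{3,\tau}$ is known. Hence $Y_{3,\tau}$ is known up to $Z_{3,\tau}-(G_{23}/G_{21})Z_{1,\tau}$, which has variance at most 2. Writing $\mathrm h$ for differential entropy, we get $\mathrm h(Y_3\mid Y_1,W_1,G)\le\mathrm h(Z_3)+O(n)$.

Also $\mathrm h(Y_1,Y_3\mid W_1,W_2,G)=\mathrm h(Z_1)+\mathrm h(Z_3)$. So (3) gives
$$I(W_2;Y_2\mid W_1,G)\le\mathrm h(Y_1\mid W_1,G)-\mathrm h(Z_1)+O(n).$$
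Adding $I(W_1;Y_1\mid G)$ bounds the right side of (2) by $\mathrm h(Y_1\mid G)-\mathrm h(Z_1)+O(n)\le n\sigma\log\rho+O(n)$. ∎

## 5. A code that beats $d^*$ produces a small Kakeya set

Let $\alpha\ge1$. Section 4 proves the bounds $d_1$ and $d_3$ for all $\beta,\gamma$, so only $d_2$ remains. Take
$$G_{11},G_{22}\sim D_\omega,\qquad G_{32}\sim R_{\hat\beta},\qquad\xi\sim D_{\hat\alpha}.$$
Let $t\in D$ be independent of these, with bounded density, and set
$$G_{21}=\xi+tG_{22},\qquad G_{31}=tG_{32}.$$
Given $(G_{22},G_{32})$, the pair $(G_{21},G_{31})$ has density $O(\rho^{-\hat\alpha-\hat\beta})$ on $2D_{\hat\alpha}\times2D_{\hat\beta}$. So this law has cost at most $d_2(\sigma)$.

Let $U=(G_{11},G_{12},G_{13},G_{22},G_{23},G_{32},\xi)$. With $A=\xi X_2$ and $B=G_{22}X_2+G_{32}X_3$, the outputs are
$$Y_1=G_{11}X_1+(A+tB)+Z_1,\qquad Y_2=G_{12}X_1+B+Z_2,\tag{4}$$
and $t$ is independent of $(U,W_1,W_2,A,B)$. Receiver 2 must resolve the slope of the line $A+tB$. Receiver 1 needs the point of that line at time $t$ to lie in a small set.

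### Proof of Theorem 2, 1 ⇒ 2

Suppose codes of fixed length $n$ have diversity greater than $d_2(s)$. Choose $\sigma<s$ so that the diversity exceeds $d_2(\sigma)$, and take $t$ uniform on $D$. Along a sequence of $\rho$, both error probabilities in (4) are at most $\rho^{-\theta}$. Decrease $\theta$ until
$$\zeta:=n(s-\sigma-\theta)-\theta>0 .$$
Let $\mathcal B\subset\mathbb F^n$ be the ball of radius $L=\rho^{(\sigma+\theta)/\nu}$ about the origin. By Markov's inequality, $Y_1,B\in\mathcal B$ with probability $1-O(\rho^{-\theta})$.

**Step 1: small slices.** Given $(U,t)$, intersect the decoding regions of receiver 1 with $\mathcal B$. They are disjoint, so all but an $O(\rho^{-\theta})$ fraction of them have volume at most
$$M=\rho^{n(\sigma+\theta-r_1)+\theta}.$$
Replace the other regions by the empty set, and call the resulting regions $\mathcal R_{w_1}$. Define
$$E_t=E_t(U,w_1)=\{y:\ \Pr\nolimits_Z(G_{11}X_1(w_1)+y+Z\in\mathcal R_{w_1})\ge\tfrac12\}.$$
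Since $\Pr(Y_1\notin\mathcal R_{W_1})=O(\rho^{-\theta})$, we have $\Pr(A+tB\notin E_t)=O(\rho^{-\theta})$.

For each $y\in E_t$, a ball of radius $O(1)$ about $G_{11}X_1(w_1)+y$ meets $\mathcal R_{w_1}$ in volume $\gtrsim1$. By a packing argument, $E_t$ is covered by $O(M)$ unit balls.

**Step 2: separated slopes.** Given $(U,w_1)$, let $F_{w_2}$ be the set of $y$ for which receiver 2 decodes $G_{12}X_1(w_1)+y+Z$ as $w_2$ with probability at least $1-\varepsilon_0$. Standard Gaussians whose means are within distance 1 have total variation distance bounded away from 1. So, for a small constant $\varepsilon_0$, these sets are at mutual distance at least 1. Moreover $\Pr(B\notin F_{W_2})=O(\rho^{-\theta})$.

Fix $(U,w_1)$ so that the conditional probability of
$$\{A+tB\notin E_t\}\cup\{B\notin F_{W_2}\cap\mathcal B\}$$
is $O(\rho^{-\theta})$. For at least half of the messages $w_2$, we can then choose a realization of $(A,B)$ for which the probability of this event, over $t$ alone, is $O(\rho^{-\theta})$.

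This gives $N\ge\rho^{nr_2}/2$ lines with 1-separated slopes in $\mathcal B$. Each lies in $E_t$ for all but an $O(\rho^{-\theta})$ fraction of $t$. Also $M/N=O(\rho^{-\zeta})$.

**Step 3: full lines.** Let $\mathcal T$ be a maximal $1/L$-separated subset of $D$. It has $O(\rho^{\sigma+\theta})$ points. Fix an integer $m$ with $m\theta>\sigma+\theta$.

Choose $m$ of our lines $\ell_1,\dots,\ell_m$ and points $\tau_1,\dots,\tau_m\in D$, independently and uniformly. Put $t_i=(t+\tau_i)/2$, and consider the line
$$t\mapsto2\big(\ell_1(t_1),\dots,\ell_m(t_m)\big)\in\mathbb F^{nm}.$$
For fixed $t$, the probability that $\ell_i(t_i)\notin E_{t_i}$ for every $i$ is $O(\rho^{-m\theta})$. By a union bound, with probability $1-o(1)$ every $t\in\mathcal T$ has an index $i$ with $\ell_i(t_i)\in E_{t_i}$. Fix the $\tau_i$ so that at least $N^m/2$ tuples of lines have this property.

These product lines have 1-separated slopes in $LD^{nm}$. At every $t\in\mathcal T$ they all lie in $O(MN^{m-1})$ unit balls. Lemma 5(b) gives
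$$V_{nm}(1/L,1)\lesssim\rho^{-\zeta}\log\rho .$$
Hence $\kappa_{nm}(1)>0$, contradicting statement 1. Together with Theorem 1(a), this proves statement 2. ∎

### Arbitrary lengths under the arithmetic Kakeya conjecture

In its entropy form [12], the conjecture says the following. For every $\varepsilon>0$ there are finitely many rationals $u_j\ne-1$ such that
$$H(X-Y)\le(1+\varepsilon)\max_jH(X+u_jY)$$
for all finitely supported real random variables $X,Y$.

Change variables linearly, clear denominators, and embed $\mathbb Z^d$ additively in $\mathbb R$. We obtain $k=k(\varepsilon)$ such that
$$H(B)\le(1+\varepsilon)\max_{0\le j\le k}H(A+jB)$$
for finitely supported integer vectors $A,B$ of any dimension.

The set of vectors $\big(H(B)-(1+\varepsilon)H(A+jB)\big)_{j}$ is closed under addition, by taking independent products. So its convex hull misses the open positive orthant. By separation, the maximum may be replaced by an average with fixed weights $w_j$. Truncation extends the inequality to vectors with finite second moments.

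Now let $t=t_0+j/(2k)$, where $t_0$ is uniform on $\frac12D$ and $j$ is independent with law $w$. Then $t\in D$ has bounded density. For $A,B\in\mathbb F^n$, apply the inequality to $\lfloor2k(A+t_0B)\rfloor$ and $\lfloor B\rfloor$ for each $t_0$. This gives
$$\bar H(B)\le(1+\varepsilon)\bar H(A+tB\mid t)+O_\varepsilon(n).$$
Use this law of $t$ in (4). By (1), the right side of (2) is at most
$$n\sigma\log\rho-\bar H(A+tB\mid W_1,U,t)+\bar H(B\mid W_1,U)+O(n)\le(1+\varepsilon)n\sigma\log\rho+O_\varepsilon(n).$$
Choosing $(1+\varepsilon)\sigma<s$ shows that $d_\infty\le d_2(\sigma)$. Let $\sigma\uparrow s$. ∎

## 6. A small Kakeya set produces a code that beats $d^*$

The implication 2 ⇒ 3 is trivial. We prove 3 ⇒ 1 by contraposition.

Suppose $\kappa_k(1)>0$, and take $c,\delta,a(\cdot)$ from Lemma 6. Fix
$$0<x<\tfrac12\min\{\beta,\ \alpha-1,\ 2-\alpha,\ \gamma-\alpha\},$$
and then a sufficiently small $\eta>0$. Write $u(e)=\rho^{e/\nu}$, and choose $\rho$ so that $\delta=u(-x)$. Let $\Omega\subset D^k$ be a maximal $\delta$-separated set, so that $\#\Omega\asymp\rho^{kx}$. Put
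$$r_0=\frac{\alpha-x}2+\frac{cx}{8k}.$$

**The code.** There are frames $j=0,\dots,J$, each made of two slots of $k$ symbols. In every frame, each source sends a fresh *common message* with $\lceil\rho^{2kr_0}\rceil$ values. Its codeword has i.i.d. symbols uniform on $\frac12D$, with independent codebooks for different sources and frames.

Source $i$ also has *private messages* $b_{i,1},\dots,b_{i,J}\in\Omega$. In slot $i$ of frame $j$, it adds to its codeword
$$u(x+5\eta-\alpha)\,a(b_{i,j})+u(x+3\eta-\gamma)\,b_{i,j+1}.$$
In the same slot the relay sends $u(x+3\eta-\beta)\,b_{i,j}$, which it decoded in the previous frame. Terms whose index is outside $1,\dots,J$ are omitted. The power constraints hold for large $\rho$.

Except with probability $O(\rho^{-\eta})$, all $|h_{ij}|$ lie in $[u(-\eta),u(\eta)]$ and all noise vectors have norm at most $u(\eta)$. We work on this event. We analyse one frame, assuming that the relay has decoded correctly so far.

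**The relay.** It subtracts the known terms containing $a(b_{i,j})$. Apart from the common codewords, slot $i$ then contains $u(x+3\eta)h_{i3}b_{i,j+1}$ plus noise. Over the whole frame, this remainder lies in a known union of $O(\rho^{2k(x+\eta)})$ unit balls.

The relay looks for the pair of common messages whose remainder lies in this set. The probability that some wrong pair qualifies is at most a constant times
$$\rho^{4kr_0+2k(x+\eta)-2k(\gamma-\eta)}=\rho^{-2k(\gamma-\alpha)+cx/2+4k\eta}.$$
The relay then reads off each $b_{i,j+1}$, since its possible received values are $u(2\eta)$-separated.

**Receiver 2.** (Receiver 1 is symmetric.) Put $t=u(-2\eta)h_{32}/h_{12}$, which lies in $D$ on our event. A ratio of independent Gaussians has bounded density, so $t$ is exceptional with probability $O(\rho^{2\eta-cx})$. Apart from the common codewords, the two slots contain
$$u(x+5\eta)h_{12}\big(a(b_{1,j})+tb_{1,j}\big)+O(u(\eta))\qquad\text{and}\qquad u(x+3\eta)h_{32}b_{2,j}+O(u(\eta)).$$
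All other terms arrive below the noise level, by the choice of $x$.

For almost every nonexceptional $t$, Lemma 6 places this remainder in a known union of
$$O\big(\rho^{x(k-c)+6k\eta}\cdot\rho^{kx+k\eta}\big)=O\big(\rho^{2kx-cx+7k\eta}\big)$$
unit balls. The factor $\rho^{-cx}$ is the saving due to the Kakeya set.

The receiver searches for the common messages as the relay did. Pairs in which source 1's message is wrong contribute at most a constant times
$$\rho^{4kr_0+2kx-cx+7k\eta-2k(\alpha-\eta)}=\rho^{-cx/2+9k\eta}.$$
Pairs in which only source 2's message is wrong contribute at most a constant times
$$\rho^{2kr_0+2kx-cx+7k\eta-2k(1-\eta)}\le\rho^{-k(2-\alpha-x)+9k\eta}.$$
The receiver then reads $b_{2,j}$ from the second slot.

**Conclusion.** All these exponents are negative for small $\eta$. So some family of codes of fixed length $2k(J+1)$ has positive diversity at every symmetric rate
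$$r<r_0+\frac{xJ}{2(J+1)}=\frac\alpha2+\frac{cx}{8k}-\frac x{2(J+1)} .$$
For large $J$ we may take $2r>\alpha\ge1\vee\beta$. Then $d^*\le d_2(2r)=0<d_{\rm fix}$. This completes the proof of Theorem 2. ∎

## 7. The broadcast channel

The following inequality replaces the aligned image sets bound of [7] when the channel is constant over a block.

**Lemma 7.** Fix $n$, $\varepsilon>0$ and $R\ge1$. Let $(A,B)$ be random in $\mathbb F^n\times\mathbb F^n$, with $\mathbb E|B|^2<\infty$. Let $t$ be independent of $(A,B)$ with density $f$, and put $e=\Pr(|t|>R\text{ or }f(t)>R)$. Then
$$\bar H(B)\le\bar H(A+tB\mid t)+(\kappa_n+\varepsilon+ne)\,\tfrac\nu2\log(1+\mathbb E|B|^2)+C(n,\varepsilon,R).$$

*Proof.* Let $L=\lceil(1+\mathbb E|B|^2)^{1/2}\rceil$. The variable $\lfloor B/L\rfloor$ has entropy $O(n)$. Conditioning on it and translating, we may assume that $B\in[0,L)^{\nu n}$, and it suffices to prove the bound with $\nu\log L$ in place of $\frac\nu2\log(1+\mathbb E|B|^2)$. Bounded values of $L$ are absorbed in the constant.

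Let $p$ be the probability mass function of $\lfloor B\rfloor$, and let $q_t$ be that of $\lfloor A+tB\rfloor$ given $t$. We evaluate both at the realized values. We claim that for $L\ge L_0(n,\varepsilon,R)$,
$$\Pr\big(|t|\le R,\ f(t)\le R,\ q_t>L^{\nu(\kappa_n+2\varepsilon)}p\big)\le\varepsilon.\tag{5}$$

Suppose (5) fails for arbitrarily large $L$. Values with $p<L^{-\nu n-1}$ have total probability at most $1/L$. The remaining range of $p$ splits into $O(1)$ intervals $[\pi,\pi L^{\nu\varepsilon}]$. For one of them, the event in (5) occurs together with $p\in[\pi,\pi L^{\nu\varepsilon}]$ with probability $\gtrsim1$.

Let $E_t$ be the union of the unit cubes of $q_t$-mass greater than $\pi L^{\nu(\kappa_n+2\varepsilon)}$. There are at most $M=\pi^{-1}L^{-\nu(\kappa_n+2\varepsilon)}$ such cubes. Since $f\le R$ on the event,
$$\int_D\Pr\big(p\le\pi L^{\nu\varepsilon},\ A+t'RB\in E_{Rt'}\big)\,dt'\gtrsim1 .$$

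Put $L'=2RL$, and average over translates of the lattice $\mathbb Z^\nu/L'$. We find a translate, with trace $\mathcal T$ on $D$, for which the expected number of $t'\in\mathcal T$ satisfying the displayed event is $\gtrsim L^\nu$. Since $\#\mathcal T=O(L^\nu)$, with probability $\gtrsim1$ the pair $(A,B)$ has $\gtrsim L^\nu$ such points.

These realizations have $p\le\pi L^{\nu\varepsilon}$, so they take $\gtrsim\pi^{-1}L^{-\nu\varepsilon}$ different values of $\lfloor B\rfloor$. We can therefore select $N\gtrsim\pi^{-1}L^{-\nu\varepsilon}$ lines $t'\mapsto A+t'RB$ with 1-separated slopes in $L'D^n$. Lemma 5(b) gives
$$V_n(1/L',\lambda)\lesssim L^{-\nu(\kappa_n+\varepsilon)}\log L$$
for some $\lambda>0$ independent of $L$. This contradicts the definition of $\kappa_n$, and proves (5).

Hence the event $\mathcal E=\{q_t>L^{\nu(\kappa_n+2\varepsilon)}p\}$ has probability at most $e+\varepsilon$. Since $\mathbb E[1/p]\le L^{\nu n}$, Jensen's inequality gives $\mathbb E[\mathbf 1_{\mathcal E}\log(1/p)]\le\Pr(\mathcal E)\,\nu n\log L+1$. Therefore
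$$\bar H(B)-\bar H(A+tB\mid t)=\mathbb E\log\frac{q_t}p\le\big(\kappa_n+2\varepsilon+n(e+\varepsilon)\big)\nu\log L+1 .$$
Rename $\varepsilon$. ∎

### Proof of Theorem 3

**Upper bound.** Consider a code over $J$ blocks with rates $R_k$. Let $S_k=(X_jg_{k,j})_{j\le J}$, and let $g$ denote all the gains. Apply Fano's inequality to $I(W_k;Y_k\mid W_{>k},g)$, use (1), and sum over $k$. For fixed $P$ and large $J$ this gives
$$JT\sum_kR_k\le\bar H(S_K\mid g)+\sum_{k<K}\Big[\bar H(S_k\mid W_{>k},g)-\bar H(S_{k+1}\mid W_{>k},g)\Big]+O(J).$$
The first term is at most $JT\frac\nu2\log(1+P)+O(J)$.

Fix $k$, and replace $S_k$ by $S_{k+1}$ one block at a time. Let $U_j$ consist of:

- the messages $W_{>k}$;
- the vectors $\lfloor S_{k+1,i}\rfloor$ for $i<j$, and $\lfloor S_{k,i}\rfloor$ for $i>j$;
- the gains outside block $j$.

The $k$-th bracket telescopes to
$$\sum_j\Big[\bar H(X_jg_{k,j}\mid U_j,g_{k,j})-\bar H(X_jg_{k+1,j}\mid U_j,g_{k+1,j})\Big].$$
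Here $(U_j,X_j)$ is independent of the gains of block $j$.

Write $g_{k+1,j}=\xi+tg_{k,j}$ with $\xi\perp g_{k,j}$. Given $(g_{k,j},\xi)$, the scalar $t$ almost surely has a density. Apply Lemma 7 conditionally on $(U_j,g_{k,j},\xi)$, with $A=X_j\xi$ and $B=X_jg_{k,j}$.

The parameter $e$ depends only on $(g_{k,j},\xi)$, and its mean $\bar e_R$ tends to 0 as $R\to\infty$. The logarithm in the lemma is at most
$$\log(1+|g_{k,j}|^2)+\log\big(1+\mathbb E[|X_j|^2\mid U_j]\big).$$
By independence and Jensen's inequality, the bracket is at most
$$J(\kappa_T+\varepsilon+T\bar e_R)\,\tfrac\nu2\log(1+TP)+O_{\varepsilon,R}(J).$$
Let $J\to\infty$, then $P\to\infty$, and finally $R\to\infty$ and $\varepsilon\to0$.

**Lower bound.** Suppose $\kappa_T(\lambda)>0$, and take $c,\delta,E,a(\cdot)$ from Lemma 6. Let $b,v$ be independent and uniform on a maximal $\delta$-separated set $\Omega\subset D^T$. Send $b/\delta$ from antenna 1 and $(a(b)+v)/\delta$ from antenna 2. This needs power $P\asymp\delta^{-2}$. Writing $g_2=(ht,h)$, we get
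$$Y_1=b/\delta+Z_1,\qquad Y_2=h\,(a(b)+tb+v)/\delta+Z_2 .$$

By (1), $I(b;Y_1)=\log\#\Omega-O(1)$. Since $\mathbb E|\log|h||<\infty$, (1) also gives
$$I(v;Y_2\mid g_2)\ge\log\#\Omega-\bar H\big((a(b)+tb)/\delta\mid t\big)-O(1).$$

Consider the event that $t\in D$ is nonexceptional and $(t,a(b)+tb)\in E$. The density of $t$ is bounded below on $D$, so for small $\delta$ this event has probability at least some fixed $\lambda'>0$. On this event, given $t$, the quantized interference takes $O(\delta^{\nu c}\#\Omega)$ values. Off it, it takes at most $\#\Omega$ values. Therefore
$$I(v;Y_2\mid g_2)\ge\lambda'\nu c\log(1/\delta)-O(1).$$
Independent random codes across blocks achieve both mutual informations simultaneously. Hence $\mathrm{DoF}\ge1+\lambda'c/T$. ∎

### Proof of Corollary 4

One DoF is always achievable by serving a single user.

(a) Wang and Zahl [11, Theorem 1.2] prove the following. For every $\varepsilon>0$ there is $K_0$ such that, for small $\delta$, any family of $\delta$-tubes $\tau$ in the unit ball of $\mathbb R^3$ with $\delta$-separated directions, and any subsets $Y(\tau)\subset\tau$ with $|Y(\tau)|\ge\lambda|\tau|$, satisfy
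$$\Big|\bigcup Y(\tau)\Big|\ge\delta^\varepsilon\lambda^{K_0}\sum|\tau| .$$
Bound the intercepts as in Lemma 6, rescale by a constant, and take $Y(\tau)=\tau\cap E^{\delta}$. This gives $\kappa_2=0$ over $\mathbb R$. Apply Theorem 3.

(b) The hypothesis gives $\kappa_n^{\mathbb R}=0$ for all $n$. By Theorems 2 and 3, it suffices to show that $\kappa_n^{\mathbb C}\le\frac12\kappa_{2n}^{\mathbb R}$.

Let $E$ be a complex $\lambda$-Kakeya set, and take a maximal $\delta$-separated set of slopes. Restricted to $\operatorname{Im}t=y$, each complex line is a real line in $\mathbb R^{1+2n}$ with the same slope. By Fubini's theorem there is a set of $y$ of measure $\gtrsim_\lambda1$ for which $E$ contains $\lambda'$-fractions of a constant proportion of these real lines, where $\lambda'=\lambda'(\lambda)>0$.

For one such $y$, the slice of $E^\delta$ has volume $\lesssim_\lambda|E^\delta|$. Lemma 5(a) then gives $V^{\mathbb R}_{2n}(\delta,\lambda')\lesssim|E^\delta|\log(1/\delta)$, as required. ∎
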